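\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Minimal periodic orbits]{A short proof of the hyperbolicity of minimal periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng and Zhou showed that, after a generic potential is added to a Tonelli Lagrangian on the two-torus, every minimal periodic orbit is hyperbolic. We derive this from Sard's theorem for $C^1$-maps between surfaces. The proof works on every closed orientable surface and needs only three derivatives.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed, connected, orientable surface, for instance $\mathbb{T}^2$. Let $L:TM\to\mathbb{R}$ be an autonomous Tonelli Lagrangian of class $C^r$, $3\le r\le\infty$. Thus, on each fiber, $L$ is superlinear and has positive definite Hessian.

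For $c\in H^1(M,\mathbb{R})$, choose a smooth closed $1$-form $\eta_c$ in the class $c$ and put
$$
\alpha(c)=-\min_\mu\int(L-\eta_c)\,d\mu ,
$$
where $\mu$ ranges over the probability measures invariant under the Lagrange flow. The Mather set $\tilde{\mathcal M}(c)$ is the closure of the union of the supports of the minimizing measures \cite{Mat}. A periodic orbit, possibly a fixed point, is {\it minimal} if it lies in $\tilde{\mathcal M}(c)$ for some $c$.

A non-constant periodic orbit is {\it hyperbolic} if its linearized Poincar\'e map, taken inside the energy level, has no eigenvalue of modulus one. A fixed point is hyperbolic if the linearized vector field has no eigenvalue on the imaginary axis. We prove the following.

\begin{theo}\label{main}
For every $P$ in a residual subset $\mathfrak P$ of $C^r(M,\mathbb{R})$ and every $c\in H^1(M,\mathbb{R})$, each periodic orbit in the Mather set $\tilde{\mathcal M}(c)$ of $L+P$ is hyperbolic.
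\end{theo}

\noindent{\bf Remark}. Subtracting a closed form from the Lagrangian does not change the flow. So the main theorem of Cheng and Zhou \cite[Theorem 1.1]{CZ} is the case where $M=\mathbb{T}^2$, $r\ge4$ and $c$ is dual to a resonant or zero rotation vector. Their Theorem 2.1 also counts the minimal orbits of each energy. That count is not part of the main theorem, and we neither use nor reprove it.

\medskip
For a single class $c$, generic hyperbolicity is due to Contreras and Iturriaga \cite{CI}. For a single energy, Kupka--Smale type theorems are available \cite{Ol,Be}. The difficulty is to treat all energies at once. In \cite{CZ} this is done by oscillation estimates and a count of grid cells in a four-parameter family of potentials. That proof also uses the method of \cite{BC} to bound the number of minimal orbits, a barrier function to obtain hyperbolicity, and a separate study of the lowest level of $\alpha$. Related results for mechanical systems are in \cite{KZ,Mar}.

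From \cite{CZ} we keep the reduction to an action function $F$ of one variable $x$, depending on the energy and the potential. A non-hyperbolic minimal orbit gives a degenerate minimum of $F$, where $F_x=F_{xx}=F_{xxx}=0$. For a family of potentials with two explicit parameters, the first two equations define a surface. The third says that the projection of this surface to the parameter plane is singular, so Sard's theorem applies. No estimate is needed. The argument is local near one orbit, so contractible orbits and the lowest energy need no special care. Only fixed points are treated separately.

The ingredients are classical. The absence of degenerate minima in generic one-parameter families of functions is well known in singularity theory (see \cite{Bo}), and it is used for Melnikov potentials in \cite{DZ}. Section 3 follows the pattern of the parametric transversality theorem \cite{AR}. Lemma \ref{jacobi} is a ground state argument for Hill's equation, and its link between minimality and hyperbolicity goes back to Poincar\'e. The perturbation at fixed points is of the kind used in \cite{CI}.

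\section{Variational Set-up}

We quote two standard facts about the Mather set $\tilde{\mathcal M}(c)$ of the Tonelli Lagrangian $L+P$. They are Mather's graph theorem and a consequence of the weak KAM theorem \cite{Mat,Fa}.
\begin{enumerate}
\item[(a)] The projection $TM\to M$ is injective on $\tilde{\mathcal M}(c)$, with Lipschitz inverse.
\item[(b)] There is a continuous $\varphi:M\to\mathbb{R}$ such that, for each piecewise $C^1$ curve $\zeta:[t_0,t_1]\to M$,
$$
\varphi(\zeta(t_1))-\varphi(\zeta(t_0))\le\int_\zeta\big(L+P-\eta_c+\alpha(c)\big)\,dt .
$$
Equality holds for the orbits in $\tilde{\mathcal M}(c)$.
\end{enumerate}
Put $h(q,v)=L_v(q,v)v-L(q,v)$, so that the energy of $L+P$ is $h-P$. Minimality will enter only through the next lemma.

\begin{lem}\label{minimal}
Let $\gamma$ be a minimal periodic orbit of $L+P$ with energy $E$. Then $\gamma$ is a point or an embedded circle with nowhere vanishing velocity. Moreover,
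\begin{equation}\label{ineq}
\int_\gamma(L+P+E)\,dt\le\int_\zeta(L+P+E)\,dt
\end{equation}
for each closed piecewise $C^1$ curve $\zeta$, of any period, homotopic to $\gamma$.
\end{lem}

\begin{proof}
By (a), $\gamma$ is an integral curve of a Lipschitz vector field, which gives the first claim. By (b), the integral of $L+P-\eta_c+\alpha(c)$ is non-negative on closed curves and zero on $\gamma$. As $\eta_c$ is closed, this gives (\ref{ineq}) with $\alpha(c)$ in place of $E$. Let $T$ be the period. The action of $\zeta(t)=\gamma(t/\lambda)$ is then least at $\lambda=1$, where its derivative in $\lambda$ is $T(\alpha(c)-E)$. Hence $E=\alpha(c)$.
\end{proof}

Until the end of Section 3, we fix a potential $P_0\in C^r(M,\mathbb{R})$ and a non-constant, {\it non-hyperbolic} minimal periodic orbit $\gamma_0$ of $L+P_0$, with energy $E_0$. Since $M$ is orientable, $\gamma_0$ has an annular neighborhood. Smoothing a tubular chart, we get $C^\infty$ coordinates $(s,u)\in\mathbb{T}\times(-1,1)$, $\mathbb{T}=\mathbb{R}/\mathbb{Z}$, in which $\gamma_0$ is a graph $u=u_0(s)$ traversed with $\dot s>0$. The function $u_0$ is $C^r$, because $\gamma_0$ is.

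We take $s$ as the new time. This is the classical isoenergetic reduction \cite[\S45]{Ar}, which we recall. For $\theta>0$ set
$$
\Lambda(s,u,w,e,\theta)=\theta\,\big[L(s,u,v)+e\big],\qquad v=(1/\theta,\,w/\theta).
$$
Then $\Lambda_\theta=e-h(s,u,v)$. The Hessian of $\Lambda$ in $(\theta,w)$ is the form $\theta L_{vv}(\delta v,\delta v)$, where $\delta v$ is the induced variation of $v$, so it is positive definite. Hence the set of $(s,u,w,e)$ for which $\Lambda_\theta=0$ has a solution $\theta$ is open, and the solution is unique and $C^2$. On this set, the critical value $\ell(s,u,w,e)$ of $\Lambda$ satisfies
\begin{equation}\label{ell}
\ell_s=\theta L_s,\qquad \ell_u=\theta L_u,\qquad \ell_w=L_{\dot u},\qquad \ell_e=\theta,\qquad \ell_{ww}>0 .
\end{equation}
In particular $\ell$ is $C^3$. The reduced Lagrangian for the energy $E$ and the potential $P$ is
$$
\bar L(s,u,u')=\ell\big(s,u,u',E+P(s,u)\big).
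$$
A graph $u(s)$ traversed with $dt=\theta\,ds$ has energy $E$, and along it
\begin{equation}\label{action}
\bar L\,ds=(L+P+E)\,dt .
\end{equation}
By (\ref{ell}), the Euler--Lagrange equation of $\bar L$ is the $u$-equation of $L+P$. The $s$-equation follows from it, since the energy is constant and $\dot s\ne0$. Thus the extremals of $\bar L$ are the orbits of energy $E$ with $\dot s>0$, and the time-one map of $\bar L$ is the Poincar\'e map of the section $\{s=0\}$ in that energy level.

Along an extremal, write $A=\bar L_{u'u'}>0$, $B=\bar L_{uu'}$ and $C=\bar L_{uu}$. The {\it Jacobi fields} are the solutions of the linearized equation
\begin{equation}\label{jac}
(A\xi'+B\xi)'=B\xi'+C\xi .
\end{equation}

\begin{lem}\label{jacobi}
Suppose that a $1$-periodic extremal of $\bar L$ represents a non-hyperbolic minimal periodic orbit. Then it carries a positive $1$-periodic Jacobi field $\xi$, and each Jacobi field $\nu$ with $\nu(0)=\nu(1)$ is a multiple of $\xi$.
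\end{lem}

\begin{proof}
By (\ref{ineq}) and (\ref{action}), the second variation
$$
Q(\xi)=\int_0^1\big(A\xi'^2+2B\xi\xi'+C\xi^2\big)\,ds
$$
is non-negative on smooth $1$-periodic functions, hence on $H^1(\mathbb{T})$. As the orbit is not hyperbolic, (\ref{jac}) has a complex solution $\psi\not\equiv0$ with $\psi(s+1)=\omega\psi(s)$ and $|\omega|=1$. Multiply (\ref{jac}) by $\bar\psi$ and integrate by parts. The boundary terms cancel, and
$$
\int_0^1\big(A|\psi'|^2+2B\,{\rm Re}(\bar\psi\psi')+C|\psi|^2\big)\,ds=0 .
$$
The function $\xi=|\psi|$ is Lipschitz and $1$-periodic. Almost everywhere, $|\xi'|\le|\psi'|$ and $\xi\xi'={\rm Re}(\bar\psi\psi')$. Therefore $Q(\xi)\le0$. So $\xi$ minimizes $Q$, and it solves (\ref{jac}) on $\mathbb{T}$, weakly and hence classically. A zero of $\xi\ge0$ would be a double zero and would force $\xi\equiv0$. Thus $\xi>0$.

For any Jacobi field $\nu$, the Wronskian $A(\xi\nu'-\nu\xi')=A\xi^2(\nu/\xi)'$ is constant. So $\nu/\xi$ is constant or strictly monotone, and $\nu(0)=\nu(1)$ excludes the second case.
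\end{proof}

We can now define the action function. In the variables $u$ and $p=\bar L_{u'}$, the Euler--Lagrange equation is a first order system. Its right-hand side is $C^2$ in $(s,u,p,E,P)$, with $P$ in the Banach space $C^3(M,\mathbb{R})$, because the evaluation $(q,P)\mapsto(P(q),dP(q))$ is $C^2$. By Lemma \ref{jacobi}, no non-zero Jacobi field along $u_0$ vanishes at both $0$ and $1$. That is, $\partial u(1)/\partial p(0)\ne0$ at $u_0$.

Let $x_0=u_0(0)$. By the implicit function theorem, for $(x,E,P)$ near $(x_0,E_0,P_0)$ there is a unique extremal $u(s;x,E,P)$, $0\le s\le1$, which is $C^1$-close to $u_0$ and satisfies
$$
u(0)=u(1)=x .
$$
Both $u$ and $u'$ are $C^2$ in $(x,E,P)$. The graph of $u$ is a closed curve, possibly with a corner. Its action is
$$
F(x,E,P)=\int_0^1\bar L(s,u,u')\,ds .
$$
The first variation formula and $\ell_e=\theta$ give
\begin{equation}\label{first}
F_x=p(1)-p(0),\qquad \partial_PF\cdot W=\int_0^1\theta\,W(s,u)\,ds .
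\end{equation}
In particular, both $F$ and $F_x$ are $C^2$ in $(x,E,P)$.

\section{Non-degeneracy of minimizers}

If $x$ is a local minimum of $F(\cdot,E,P)$ and $F_{xx}=0$ there, then Taylor's formula forces
\begin{equation}\label{deg}
F_x=F_{xx}=F_{xxx}=0 .
\end{equation}
We show that few potentials allow this, whatever the nearby energy.

\begin{theo}\label{sard}
There are a compact neighborhood $D$ of $(x_0,E_0)$ and an open neighborhood $\mathfrak U$ of $P_0$ in $C^r(M,\mathbb{R})$ such that
$$
\mathfrak S=\{P\in\mathfrak U:\ \text{\rm(\ref{deg}) holds at some }(x,E)\in D\}
$$
is nowhere dense in $C^r(M,\mathbb{R})$.
\end{theo}

\begin{proof}
Choose $W_1,W_2\in C^r(M,\mathbb{R})$ such that, near $\gamma_0$,
$$
W_1=u-u_0(s),\qquad W_2=(u-u_0(s))^2 .
$$
For $a=(a_1,a_2)\in\mathbb{R}^2$ write $P^a=P+a_1W_1+a_2W_2$, and consider the $C^1$-map
$$
\Psi_P(x,E,a)=(F_x,F_{xx})(x,E,P^a).
$$

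We first check that $\partial_a\Psi_{P_0}(x_0,E_0,0)$ is invertible. Its $k$-th column is $(G_k'(x_0),G_k''(x_0))$, where $G_k(x)=\partial_PF(x,E_0,P_0)\cdot W_k$. The derivative $\xi=\partial_xu(\cdot\,;x_0,E_0,P_0)$ is a Jacobi field along $u_0$ with $\xi(0)=\xi(1)=1$. By Lemma \ref{jacobi} it is positive. Since $u-u_0=(x-x_0)\xi+o(|x-x_0|)$, formula (\ref{first}) gives
$$
G_k(x)=(x-x_0)^k\int_0^1\theta\,\xi^k\,ds+o(|x-x_0|^k),\qquad k=1,2,
$$
with $\theta>0$ evaluated along $u_0$. Thus $G_1'>0$, $G_2'=0$ and $G_2''>0$ at $x_0$. The matrix is triangular with positive diagonal, as required.

By continuity, we can choose $D$ and $\mathfrak U$ so that $\partial_a\Psi_P(x,E,0)$ is invertible for all $P\in\mathfrak U$ and all $(x,E)$ in an open set $D'\supset D$. As $D$ is compact, $\mathfrak S$ is closed in $\mathfrak U$. It remains to show that $\mathfrak S$ has no interior point.

Fix $P\in\mathfrak U$. On the open set $\{(x,E)\in D',\ P^a\in\mathfrak U\}\subset\mathbb{R}^4$ the map $\Psi_P$ is a submersion, so its zero set $\Sigma$ is a $C^1$-surface. At a point of $\Sigma$ where (\ref{deg}) holds,
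$$
\partial_x\Psi_P=(F_{xx},F_{xxx})=0 .
$$
At such a point the vector $\partial/\partial x$ is tangent to $\Sigma$, and it is annihilated by the projection
$$
\pi:\Sigma\to\mathbb{R}^2,\qquad \pi(x,E,a)=a .
$$
Hence each $a$ with $P^a\in\mathfrak S$ is a critical value of $\pi$. By Sard's theorem \cite{Sa}, the critical values of a $C^1$-map between manifolds of equal dimension form a null set. So $P^a\notin\mathfrak S$ for some arbitrarily small $a$.
\end{proof}

\section{Hyperbolicity}

We now let the orbit $\gamma_0$ vary.

\begin{theo}\label{orbits}
The potentials $P$ for which $L+P$ has a non-constant, non-hyperbolic minimal periodic orbit form a meager subset of $C^r(M,\mathbb{R})$.
\end{theo}

\begin{proof}
Let $\mathcal Z\subset TM\times(0,\infty)\times C^r(M,\mathbb{R})$ be the set of triples $(z,T,P)$ such that $z$ lies on such an orbit of $L+P$, with least period $T$. This is a separable metrizable space, so each open cover of it has a countable subcover. It is therefore enough to show that each $(z_0,T_0,P_0)\in\mathcal Z$ has a neighborhood in $\mathcal Z$ whose projection to $C^r(M,\mathbb{R})$ is nowhere dense.

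Apply Sections 2 and 3 to the orbit $\gamma_0$ of $z_0$, and let $(z,T,P)\in\mathcal Z$ be close to $(z_0,T_0,P_0)$. The orbit $\gamma$ of $z$ is $C^1$-close to $\gamma_0$, and its energy $E$ is close to $E_0$. So $\gamma$ is the graph of a $1$-periodic extremal $C^1$-close to $u_0$. By uniqueness this extremal is $u(\cdot\,;x,E,P)$, where $x$ is its value at $s=0$. We may assume that $(x,E)\in D$ and $P\in\mathfrak U$.

By (\ref{ineq}) and (\ref{action}), $x$ is a local minimum of $F(\cdot,E,P)$. The Jacobi field $\nu=\partial_xu(\cdot\,;x,E,P)$ satisfies $\nu(0)=\nu(1)=1$. It is periodic by Lemma \ref{jacobi}, applied to $\gamma$. Differentiating (\ref{first}), we obtain
$$
F_{xx}(x,E,P)=\big[A\nu'+B\nu\big]_0^1=0 .
$$
Hence (\ref{deg}) holds, and $P$ belongs to the nowhere dense set $\mathfrak S$ of Theorem \ref{sard}.
\end{proof}

\begin{theo}\label{points}
The potentials $P$ for which $L+P$ has a non-hyperbolic minimal fixed point form a nowhere dense subset $\mathfrak F$ of $C^r(M,\mathbb{R})$.
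\end{theo}

\begin{proof}
The fixed points of $L+P$ are the critical points of $V_P(q)=L(q,0)+P(q)$. Applying (\ref{ineq}) to constant curves, we see that a minimal fixed point is a global minimum of $V_P$. Let $\mathfrak O$ be the set of $P$ for which $V_P$ has exactly one global minimum point, and this point is a non-degenerate minimum and a hyperbolic fixed point. The set $\mathfrak O$ is open and disjoint from $\mathfrak F$. The boundary of an open set is nowhere dense, so it suffices to prove that $\mathfrak F\subset\overline{\mathfrak O}$.

Let $q_0$ be a minimal fixed point of $L+P$. By (\ref{ineq}), for every $T>0$ the second variation $Q_T$ of the action at $q_0$ is non-negative on $T$-periodic vector fields. Take a smooth $W\ge0$ which vanishes only at $q_0$ and equals $|q-q_0|^2$ in a chart around $q_0$. For $\epsilon>0$, the point $q_0$ is the only global minimum of $V_{P+\epsilon W}$, and it is non-degenerate. The second variation for $L+P+\epsilon W$ is
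$$
Q_T(\xi)+2\epsilon\int_0^T|\xi|^2\,dt,
$$
which is positive for $\xi\not\equiv0$. An eigenvalue on the imaginary axis, zero included, would give a non-zero real periodic solution $\xi$ of the linearized equation. Integration by parts shows that the second variation vanishes on such a solution, a contradiction. So $q_0$ is hyperbolic, and $P+\epsilon W\in\mathfrak O$ for all $\epsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathfrak P$ be the complement of the union of the two sets in Theorems \ref{orbits} and \ref{points}. It is residual, and for $P\in\mathfrak P$ no minimal periodic orbit of $L+P$, constant or not, fails to be hyperbolic.
\end{proof}

\begin{thebibliography}{Mat}

\bibitem[AR]{AR} Abraham R. \& Robbin J., {\it Transversal Mappings and Flows}, Benjamin (1967).

\bibitem[Ar]{Ar} Arnold V. I., {\it Mathematical Methods of Classical Mechanics}, 2nd ed., Springer (1989).

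\bibitem[Be]{Be} Bernard P., {\it Non-degeneracy of closed orbits for generic potentials}, arXiv:2312.07120.

\bibitem[BC]{BC} Bernard P. \& Contreras G., {\it A generic property of families of Lagrangian systems}, Annals of Math. {\bf 167} (2008) 1099--1108.

\bibitem[Bo]{Bo} Bogaevsky I. A., {\it Perestroikas of shocks and singularities of minimum functions}, arXiv:math/0204237.

\bibitem[CZ]{CZ} Cheng C.-Q. \& Zhou M., {\it Hyperbolicity of minimal periodic orbits}, arXiv:1302.4889.

\bibitem[CI]{CI} Contreras G. \& Iturriaga R., {\it Convex Hamiltonians without conjugate points}, Ergod. Th. \& Dynam. Sys. {\bf 19} (1999) 901--952.

\bibitem[DZ]{DZ} Delshams A. \& Zhang K., {\it Generic global diffusion for analytic uncoupled a priori unstable systems}, arXiv:2412.11349.

\bibitem[Fa]{Fa} Fathi A., {\it Th\'eor\`eme KAM faible et th\'eorie de Mather sur les syst\`emes lagrangiens}, C. R. Acad. Sci. Paris S\'er. I {\bf 324} (1997) 1043--1046; see also his notes {\it Weak KAM Theorem in Lagrangian Dynamics}.

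\bibitem[KZ]{KZ} Kaloshin V. \& Zhang K., {\it A strong form of Arnold diffusion for two and a half degrees of freedom}, arXiv:1212.1150.

\bibitem[Mar]{Mar} Marco J.-P., {\it Chains of compact cylinders for cusp-generic nearly integrable convex systems on $\mathbb{A}^3$}, arXiv:1602.02399.

\bibitem[Mat]{Mat} Mather J., {\it Action minimizing invariant measures for positive definite Lagrangian systems}, Math. Z. {\bf 207} (1991) 169--207.

\bibitem[Ol]{Ol} Oliveira E. R., {\it On generic properties of Lagrangians on surfaces: the Kupka--Smale theorem}, arXiv:math/0612444.

\bibitem[Sa]{Sa} Sard A., {\it The measure of the critical values of differentiable maps}, Bull. Amer. Math. Soc. {\bf 48} (1942) 883--890.

\end{thebibliography}
\end{document}
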